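\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Linear degree functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postnikov and Shapiro attach to a degree function a monomial ideal and an
ideal generated by powers of linear forms. Schenck showed that in three
variables, for linear and almost linear degree functions, the two have the
same Hilbert series if the characteristic is zero or large. For linear degree
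functions in three variables we determine all characteristics in which this
holds. The answer is a system of linear inequalities modulo each power of the
characteristic. We also find the optimal bound on the characteristic for linear
degree functions in any number of variables, and for almost linear ones in
three. For the parking function ideal in $n$ variables, the Hilbert series agree
in characteristic $p$ if and only if $p\ge\lfloor n^2/4\rfloor+n$. Finally,
we show that Schenck's conjectured free resolution fails in a characteristic
for which it was stated.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be a field and $R=\K[x_1,\ldots,x_n]$, $n\ge2$. A function $\phi$ from
$[n]=\{1,\ldots,n\}$ to the positive integers defines two ideals, with one
generator for each nonempty $S\subseteq[n]$:
\[
I_\phi=\Big\langle\big(\prod_{i\in S}x_i\big)^{\phi(|S|)}\Big\rangle,\qquad
J_\phi=\Big\langle\big(\sum_{i\in S}x_i\big)^{|S|\phi(|S|)}\Big\rangle .
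\]
The function is {\em linear} if $\phi(r)=l+k(n-r)$ with $k,l\ge1$, and
{\em almost linear} if all differences $\phi(r)-\phi(r+1)$ lie in $\{k,k+1\}$
for some $k\ge1$. We are interested in the equality of Hilbert series
\begin{equation}\label{eq}
P(R/I_\phi,t)=P(R/J_\phi,t).
\end{equation}

Postnikov and Shapiro \cite{ps} proved \eqref{eq} for linear $\phi$ and all
$n$, by an argument that is valid in characteristic zero. Schenck
\cite[Theorem 1.1]{s} proved it for $n=3$ and $\phi$ linear or almost linear,
if the characteristic is zero or exceeds $\phi(1)+\phi(2)+\phi(3)-2$. He
showed that it can fail in characteristic two, and left open whether his bound
could be lowered. Our first result settles this for linear $\phi$.

\begin{thm}\label{main}
Let $n=3$, let $\phi$ be linear, and let $char(\K)=p>0$. Then \eqref{eq} holds
if and only if, for every power $q$ of $p$ which does not divide $k$, there are
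integers $\kappa\equiv k$ and $\lambda\equiv l \pmod q$ satisfying one of the
two systems
\[
\begin{array}{lllll}
(+)\quad&\kappa>0,&\kappa+2\lambda\ge0,&3\kappa+2\lambda\le q,&2\kappa+3\lambda\le q;\\[2pt]
(-)&\kappa<0,&2\kappa+3\lambda\le0,&3\kappa\ge-q,&3\kappa+3\lambda\ge-q.
\end{array}
\]
In characteristic two, \eqref{eq} fails for every such $\phi$.
\end{thm}

Large $q$ satisfy $(+)$ with $(\kappa,\lambda)=(k,l)$, so the test is finite.
For instance, if $\phi=(8,6,4)$ then \eqref{eq} holds exactly for $p=5$ and for
$p\ge17$. To state the second result, put
\[
e(a,b)=\min\{a\phi(a)+b\phi(a+b),\ b\phi(b)+a\phi(a+b)\}.
\]
The two numbers agree if $\phi$ is linear. Let $\beta=\max_{1\le r<n}e(r,1)$,
with one exception: if $\phi$ is linear, $n=2m\ge4$ and $l<k$, let
$\beta=\max\{e(m-1,1),e(m,m)\}$.

\begin{thm}\label{bound}
Let $\phi$ be linear with $n$ arbitrary, or almost linear with $n=3$, and let
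$char(\K)=p>0$. Then \eqref{eq} holds if $p\ge\beta$. It fails if some power
$q$ of $p$ satisfies $\phi(1)\le q<\beta$.
\end{thm}

Thus for $p\ge\phi(1)$ the condition $p\ge\beta$ is necessary and sufficient.
For $n=3$ and $\phi$ linear, $\beta=3k+3l-\min\{k,l\}$, while \cite{s} requires
$p\ge3k+3l-1$. For ordinary parking functions we obtain a complete answer in
every dimension.

\begin{corollary}\label{park}
If $\phi(r)=n+1-r$ and $char(\K)=p>0$, then \eqref{eq} holds if and only if
$p\ge\lfloor n^2/4\rfloor+n$.
\end{corollary}

For general linear $\phi$ with $n\ge4$, and for nonlinear $\phi$, we do not
decide all primes below $\phi(1)$.

The case $n=2$ is known. It follows from Han's theorem on syzygy gaps
\cite{han}, and from the work of Li and Zanello \cite{lz} on the weak Lefschetz
property; see also \cite{bk}, \cite{kmrr}. The generalizations of \cite{ps} in
\cite{ap}, \cite{cl}, and Shan's resolution \cite{shan} of $J_\phi$ for $n=3$,
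are in characteristic zero. An integral form of a related algebra is studied
in \cite{cdhp}; it uses divided powers, and has no torsion.

We take the characteristic zero results of \cite{ps} and \cite{s} as given. The
problem is then to find the torsion of $\mathbb{Z}[x]/J_\phi$, and we do so by
comparing ordinary and divided powers. This yields Theorem~\ref{bound} in
Section 4. In Section 5 the Frobenius map shows that the conditions of
Theorem~\ref{main} are necessary. For sufficiency we use the complex of
syzygies supported on three generators, as in \cite{shan} and \cite{dfms}. We
compute its Euler characteristic with the help of Schenck's blow up of
$\mathbb{P}^2$, and compare this with the restriction of the complex to a line.
The comparison is an arithmetic analog of Yoshinaga's freeness criterion
\cite{y}.

\section{Divided Powers and Fatpoints}
Fix a prime $p$, and let $O=\mathbb{Z}_{(p)}$, with valuation $v$. The letters
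$q$ and $Q$ denote powers of $p$, and sums over them run through
$p,p^2,\ldots$. Write $(a)_+=\max\{a,0\}$, $x_S=\sum_{i\in S}x_i$ and
$d_S=|S|\phi(|S|)$. From now on $\phi$ is as in Theorem~\ref{bound}.

Since \eqref{eq} holds over $\Q$, it holds in characteristic $p$ if and only if
$A=O[x]/J_\phi$ is torsion free. In this case we call $p$ {\em good}. By a
{\em syzygy} we mean a family of forms $f_S\in\langle x_S^{d_S}\rangle$ of one
degree, with sum zero. If $p$ is good, every syzygy over $\F_p$ lifts to $O$.

Let $\Gamma\subseteq\Q[x]$ be the $O$-span of the products of the divided powers
$x_i^{[m]}=x_i^m/m!$. It is a ring, and any other $O$-basis of the linear forms
gives the same ring. Let $J^\Gamma$ be its ideal generated by all $x_S^{[m]}$
with $m\ge d_S$. Over any field, the graded dual of $(\Gamma/J^\Gamma)\otimes\K$ is
\[
C=\{f\in\K[y_1,\ldots,y_n]\ :\ \deg_tf(y+t1_S)<d_S\mbox{ for all }S\},
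\]
where $1_S$ is the indicator vector of $S$. In degree $j$ these are the forms
with multiplicity at least $j-d_S+1$ at each point $1_S$. This is the
correspondence with fatpoints of Emsalem and Iarrobino \cite{ei}. The next
lemma is a characteristic free version of an inequality of Postnikov and
Shapiro, proved by deletion and contraction as in \cite{ap}.

\begin{lemma}\label{gamma}
Over any field, $\dim C_j\le\dim(R/I_\phi)_j$ for all $j$.
\end{lemma}
\begin{proof}
We prove this for every ideal $I=\langle m_S\rangle$, where $m_S$ is a monomial
of degree $d_S$ in the variables of $S$, and $\deg_{x_i}m_S\ge\deg_{x_i}m_T$
whenever $i\in S\subseteq T$. If $n=0$ there is nothing to prove, and if
$m_{[n]}=1$ then $C=0$. Otherwise we may assume that $x_n$ divides $m_{[n]}$,
and hence every $m_S$ with $n\in S$. If $f\in C$, then $f|_{y_n=0}$ lies in the
space attached to the monomials $m_S$ with $n\notin S$. If $f=y_ng\in C$, then
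$g$ lies in the space attached to the monomials $m_S:x_n$. Now use induction and
the exact sequence
$0\to R/(I:x_n)(-1)\to R/I\to R/\langle I,x_n\rangle\to0$.
\end{proof}

\section{Three Collinear Points}
Consider binary forms of degree $\nu-1$. A monomial $u^{\nu-1-s}w^s$ in an
$O$-basis $u,w$ of the linear forms has {\em index} $s$. Write a bar for the
residue in $[0,q)$, and call the monomial {\em $q$-high} if $\bar s<\bar\nu$.
The number $\lfloor s/q\rfloor+\lfloor(\nu-1-s)/q\rfloor$ is
$\lfloor\nu/q\rfloor$ in this case, and one less otherwise.

Suppose that the columns of a square matrix are such monomials, possibly in
different bases and multiplied by vectors in $O^r$. The rows correspond to $r$
copies of the monomials in one fixed basis. Let $\det^\Gamma$ be the determinant
obtained when all these monomials are replaced by divided ones. Legendre's
formula $v(s!)=\sum_q\lfloor s/q\rfloor$ gives
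\begin{equation}\label{det}
\begin{gathered}
v(\det)=v({\det}^\Gamma)+\sum_q\epsilon_q,\\
\epsilon_q=\#\{\mbox{$q$-high columns}\}-\#\{\mbox{$q$-high rows}\}.
\end{gathered}
\end{equation}
The number of $q$-high indices $0\le s<y$ is
$H(y)=\lfloor y/q\rfloor\bar\nu+\min\{\bar y,\bar\nu\}$. We use this formula to
define $H$ on all integers. Then $H(y)+H(\nu-y)=H(\nu)$.

For integers $a,b,c$ with sum $e$, take $\nu=e$ and put
\[
M_q(a,b,c)=H(a)+H(b)+H(c)-H(e).
\]
If $\bar a+\bar b+\bar c$ is $\bar e$ or $\bar e+2q$, this is zero. If it is
$\bar e+q$, then $M_q$ is the least distance from one of $a,b,c,e$ to
$q\mathbb{Z}$. So $M_q$ is nonnegative, depends only on residues, is unchanged
if all three signs are changed, and vanishes if $q$ divides one of $a,b,c,e$.
With $\sigma(x)=\sin(\pi x/q)$, we also have
\begin{align}
&M_q(a,b,c)=0\iff\sigma(a)\sigma(b)\sigma(c)\sigma(e)\ge0,\label{sine}\\
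&M_q(a,b,c)\le(|e|-q)_+\quad\mbox{if $a,b,c\ge0$ or $a,b,c\le0$.}\label{small}
\end{align}
The following lemma is a form of the results in \cite{han} and \cite{lz}.

\begin{lemma}\label{two}
Let $a,b,c\ge0$ have sum $e$, and let
$L=\langle u^{b+c},w^{a+c},(u+w)^{a+b}\rangle$. In degree $e-1$, the module
$O[u,w]/L$ is presented by a square matrix with $v(\det)=\sum_qM_q(a,b,c)$.
Over a field, the syzygies of $L$ have two free generators, whose degrees add up
to $2e$. Both degrees equal $e$ over $\Q$. They do so over $\F_p$ if and only if
all $M_q(a,b,c)$ vanish, and then the syzygies over $O$ are also free on two
generators of degree $e$.
\end{lemma}
\begin{proof}
The three generators contribute $a$, $b$ and $c$ columns. By Hermite
interpolation at three points of $\mathbb{P}^1_{\F_p}$, $\det^\Gamma$ is a unit,
so \eqref{det} gives the first claim. The second is the Hilbert--Burch theorem.
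Both degrees equal $e$ exactly when the matrix is invertible. If this happens
over $\F_p$, then $O[u,w]/L$ is torsion free, and the two generators lift.
\end{proof}

We call $a,b,c$ the {\em weights} of $L$. Note also that an ideal of three such
powers with syzygy degrees $e'\le e''$ contains all binary forms of degree at
least $e''-1$.

\section{Local Syzygies and the optimal bound}
Disjoint sets $S,T\subseteq[n]$ of sizes $a,b\ge1$ give three collinear points
$1_S,1_T,1_{S\cup T}$. We call them a {\em line of type $(a,b)$}. A syzygy is
{\em local} if it involves only the three generators on one line. For linear
$\phi$, these have weights $kab$, $a\phi(a+b)$, $b\phi(a+b)$, with sum $e(a,b)$.

If $n=3$ and $\phi$ is not linear, a line of type $(1,1)$ has weights
$\phi(1)-\phi(2)$, $\phi(2)$, $\phi(2)$. On a line of type $(2,1)$ the exponents
add up to $2e+1$, where $e=e(2,1)$. Lowering $3\phi(3)$ by one gives nonnegative
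weights with sum $e$. So in characteristic zero, or if $p\ge e$, there is no
local syzygy of degree less than $e$, and the syzygy degrees are $e$ and $e+1$.

In every case, Lemma~\ref{two} and \eqref{small} show that {\em if
$p\ge e(a,b)$, then over $\F_p$ the ideal $J_\phi$ contains all forms of degree
at least $p$ in $x_S$ and $x_T$}.

Put $V=\{0,\ldots,n\}$ and $x_0=-x_{[n]}$. For a multigraph $G$ on $V$, let
$J_G$ have one generator $x_S^{d_S}$ for each cut $\{S,V\setminus S\}$, where
$d_S$ is the number of edges in the cut. By \cite[Theorem 3.1]{ps},
$\dim\Q[x]/J_G$ is the number $\tau(G)$ of spanning trees. For linear $\phi$ we
have $J_\phi=J_G$, where $0$ is joined to each other vertex by $l$ edges, and
the other pairs are joined by $k$ edges. Lines correspond to partitions of $V$
into three blocks, and the weights count the edges between the blocks.

\begin{lemma}\label{localgen}
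If any two vertices of $G$ are adjacent, then over $\Q$ the syzygies of $J_G$ are
sums of local ones.
\end{lemma}
\begin{proof}
Let $G^+$ have one more edge. For a cut $S$ containing this edge, call the class
of $f_S/x_S^{d_S}$ in $R/\langle x_S\rangle$ the leading term of a syzygy at $S$.
Then $J_G/J_{G^+}$ is the quotient of $\bigoplus_SR/\langle x_S\rangle$ by the
leading terms of all syzygies.

Let $U\subset S$ be nonempty and avoid the new edge. The line
$U,S\setminus U,V\setminus S$ has two independent syzygies of least degree. No
nonzero combination of them is a syzygy for $G^+$, by Lemma~\ref{two}. So some
combination has leading term zero at $S\setminus U$ and $x_U^c$ at $S$, where $c$
counts the edges from $U$ to $S\setminus U$. The same applies inside
$V\setminus S$. The quotient by the leading terms of local syzygies therefore
has dimension at most
\[
\sum_S\tau(G|_S)\,\tau(G|_{V\setminus S})=\tau(G^+)-\tau(G)=\dim J_G/J_{G^+}.
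\]
Hence modulo local syzygies, every syzygy for $G$ is one for $G^+$. Local
syzygies for $G^+$ are local for $G$, so we may add edges until every $d_S$
exceeds the degree of the syzygy.
\end{proof}

When $n=3$, put $N=\phi(1)+\phi(2)+\phi(3)$. By
\cite[Corollaries 4.5, 5.3]{s}, over $\Q$ the polynomial $(1-t)^3P(R/J_\phi,t)$
equals
\begin{equation}\label{hs}
1-3t^{\phi(1)}-3t^{2\phi(2)}-t^{3\phi(3)}+6t^{\phi(1)+\phi(2)}
+3t^{2\phi(2)+\phi(3)}+3t^{\phi(1)+2\phi(3)}-6t^N.
\end{equation}
In particular the top degree of the quotient is $N-3$.

\begin{lemma}\label{localnec}
If $n=3$ and $p$ is good, then a line of type $(a,b)$ has no nonzero local syzygy
over $\F_p$ of degree less than $e(a,b)$.
\end{lemma}
\begin{proof}
By \eqref{hs}, in degrees below $N$ the dimension of the syzygies over $\Q$ is the
sum of the six local dimensions. So the local syzygies span whenever they are
independent.

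Below degree $e(2,1)$, only lines of type $(1,1)$ contribute. A relation among
their syzygies is a relation among the Koszul syzygies of the $x_i^{\phi(1)}$, so
it has degree at least $3\phi(1)>e(2,1)$. Hence every syzygy in this range has
$f_{123}=0$. By lifting, this is also true over $\F_p$. A nonzero syzygy on a
line of type $(2,1)$ with $f_{123}=0$ has degree at least
$\phi(1)+2\phi(2)>e(2,1)$, which proves the claim for these lines.

Below degree $e(1,1)$, only lines of type $(2,1)$ contribute. Their syzygies are
independent, since the lines share only one generator. Hence $x_0$ divides
$f_3+f_{12}$ for every syzygy in this range, again also over $\F_p$. A generating
syzygy on the line $1,2,12$ has $f_3=0$ and $f_{12}\in\F_p[x_1,x_2]$. If it lay
in this range, then $f_{12}=0$, and its degree would be at least
$2\phi(1)>e(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
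Suppose $p\ge\beta$, and let $\K=\F_p$. The quotient of $\Gamma\otimes\K$ by all
$x_i^{[m]}$ with $m\ge p$ is $R/\langle x_1^p,\ldots,x_n^p\rangle$. Since
$p\ge\phi(1)$, we get a surjective ring homomorphism
$\theta:\Gamma\otimes\K\to R/J_\phi$. Call $S$ {\em tame} if
$\theta(x_S^{[m]})=0$ for all $m\ge p$. Singletons are tame.

If $e(a,b)\le p$ and two of the sets on a line of type $(a,b)$ are tame, then so
is the third. Indeed, write its linear form as $u+w$, where $\pm u,\pm w$ are the
other two, and expand $(u+w)^{[m]}=\sum u^{[i]}w^{[m-i]}$. The terms with
$i\ge p$ or $m-i\ge p$ are killed by $\theta$. The others are ordinary forms of
degree $m\ge p$ in $u,w$, so they lie in $J_\phi$.

The lines of type $(r,1)$ now show that every set is tame. In the exceptional
case $n=2m$, they give the sets of size at most $m$. We then reach $[n]$ by type
$(m,m)$, and the other sets by type $(r,n-r)$, since
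$e(r,n-r)=kr(n-r)+nl\le e(m,m)$. Thus $\theta(J^\Gamma)=0$, and
$\dim R/J_\phi\le\dim R/I_\phi$ by Lemma~\ref{gamma}. So $p$ is good.

Now suppose that $\phi(1)\le q<\beta$, and assume that $p$ is good. First let
$n=3$. We use the identity $x_S^q+x_T^q=x_{S\cup T}^q$, multiplied by a power of
$x_{S\cup T}$. If $q<e(1,1)$, it gives a local syzygy of type $(1,1)$ and degree
$\max\{q,2\phi(2)\}$. Otherwise it gives one of type $(2,1)$ and degree
$\max\{q,3\phi(3)\}$. Both contradict Lemma~\ref{localnec}.

Next let $\phi$ be linear and $n$ arbitrary. If $q<nl$, then over $\F_p$ the
generator $x_0^{nl}$ lies in $\langle x_1^{\phi(1)},\ldots,x_n^{\phi(1)}\rangle$.
This relation cannot lift, since by Lemma~\ref{localgen} no syzygy over $\Q$ has
a nonzero constant coefficient. So $q\ge nl$. We claim that there is a family of
{\em small} subsets of $V$ with the following properties:
\begin{itemize}
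\item it is closed under nonempty subsets, and contains all singletons and
exactly one side of each cut;
\item every line with three small blocks has $e(a,b)>q$.
\end{itemize}

Granting this, regard $x_0$ as an independent variable. Put $w=x_0+\cdots+x_n$ and
$\tilde A=O[x_0,\ldots,x_n]/\langle x_S^{d_S}:S\mbox{ small}\rangle$, so that
$\tilde A/w\tilde A=A$. On a line with $e(a,b)\le q$, the small sides of the
three cuts have the form $S,T,S\cup T$. So its local syzygies lift to the larger
ring. By Lemma~\ref{localgen} all syzygies over $\Q$ of degree at most $q$ lift,
and this means that $w:\tilde A_{j-1}\to\tilde A_j$ is injective over $\Q$ for
$j\le q$. As $A$ is free over $O$, induction on $j$ shows that
$0\to\tilde A_{j-1}\to\tilde A_j\to A_j\to0$ is split exact for $j\le q$. Hence
$w^q\ne0$ in $\tilde A/p\tilde A$. But there $w^q=\sum x_i^q=0$, a contradiction.

It remains to construct the family. Since $e(r,1)-e(r-1,1)=l+k(n-2r)$, the
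maximum of $e(r,1)$ is attained at some $r\ge\lfloor n/2\rfloor$, with equality
if $l<k$. Call a nonempty $S\subseteq[n]$ small if $|S|\le r$, and otherwise
call $V\setminus S$ small. A line with three small blocks has $a,b\le r<a+b$.
Then
\[
e(a,b)\ge e(r,c)=r\phi(r)+c\,\phi(r+c),\qquad 1\le c=a+b-r\le\min\{r,n-r\}.
\]
The right side is concave in $c$. Comparing the endpoints, we find that it is
least at $c=1$, where it equals $\beta$, unless we are in the exceptional case.

In that case the least value is $e(m,m)$, and we need a second family for
$q<e(m-1,1)$. Call $S\subset V$ small if $|S\cap[n]|<m$, or if $|S\cap[n]|=m$ and
$1\notin S$. Three small blocks meet $[n]$ in sets of sizes $1\le a,b,c\le m$, so
\[
e(a,b)=k(ab+ac+bc)+l(a+b)\ge k(m^2+m-1)+lm=e(m-1,1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{park}]
Here $\beta=\lfloor n^2/4\rfloor+n$. Let $p<\beta$, and let $q$ be the least
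power of $p$ above $(n+1)/2$. Either $q=p$ or $q\le(n+1)^2/4$, so $q<\beta$. If
$q\ge n$, apply Theorem~\ref{bound}. If $q<n$, then
$J_\phi\subseteq\langle x_1^q,\ldots,x_n^q\rangle$. So $R/J_\phi$ is nonzero in
degree $n(q-1)$, which exceeds the top degree $\binom n2$ of $R/I_\phi$.
\end{proof}

\section{Frobenius and the necessary conditions}
For the next three sections, $n=3$ and $\phi$ is linear, so $N=3k+3l$. The
exponents of $x_0$, $x_i$ and $x_i+x_j$ are $3l$, $2k+l$ and $2k+2l$. The lines
have weights $(k,k+l,k+l)$ and $(2k,2l,l)$. By \eqref{sine}, their numbers $M_q$
vanish if and only if
\begin{equation}\label{loc}
\sigma(k)\sigma(k+l)^2\sigma(3k+2l)\ge0,\qquad
\sigma(2k)\sigma(l)\sigma(2l)\sigma(2k+3l)\ge0 .
\end{equation}
Given residues $\kappa,\lambda\in(-q,q)$, write $k=\kappa+qk''$ and
$l=\lambda+ql''$, so $k'',l''\ge0$. Correspondingly, $d_S=d_S'+qd_S''$ and
$N=N'+qN''$.

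Let $\K=\F_p$. Let $\Tr:R\to R$ send $(x_1x_2x_3)^{q-1}m^q$ to $m$ for each
monomial $m$, and all other monomials to zero. For a form $h$ and a linear
functional $\xi$ on $R_i$, define a functional by
$(h\otimes\xi)(f)=\xi(\Tr(hf))$. It has degree $q(i+3)-3-\deg h$, and
$x_S^qh\otimes\xi=h\otimes x_S\xi$. For $s<q$ this construction is injective on
$R_s\otimes R_i^*$.

A polynomial in $\Q[y_1,y_2,y_3]$ is a functional on $\Q[x]$. After scaling, it
reduces to a nonzero functional on $R$. Put $y_0=0$ and
\[
\Pi=(y_1y_2y_3)^{l''}\prod_{1\le i<j\le3}(y_i-y_j)^{k''}.
\]

\begin{lemma}\label{socle}
Let $\mathcal E$ be a set of pairs $ij$ in $V$ such that each $y_i-y_j$ divides
$\Pi$, and let $c_S$ be the number of these pairs in the cut $S$. Let $h$ be a
nonzero form of degree less than $q$, divisible by
$x_S^{(q(1-c_S)-d'_S)_+}$ for all $S$. If $p$ is good, then
$N'+\deg h\ge q(3-|\mathcal E|)$.
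\end{lemma}
\begin{proof}
The functional $\xi$ given by $\Pi/\prod_{\mathcal E}(y_i-y_j)$ is killed by
$x_S^{d''_S+1-c_S}$. So $h\otimes\xi$ is killed by $J_\phi$. Its degree
$q(N''-|\mathcal E|+3)-3-\deg h$ is therefore at most $N-3$.
\end{proof}

\begin{lemma}\label{sporadic}
If $k$ and $l$ have residues $\kappa,\lambda\in(q/2,2q/3)$, then $p$ is not good.
\end{lemma}
\begin{proof}
Consider the products of $\Pi$ with linear forms. Those that are integral on
$O[x]$ reduce to a three dimensional space $W$ of functionals, killed by all
$x_S^{d''_S+2}$. For each $i\in V$, a two dimensional subspace $W_i$ is killed by
$x_i^{d''_i+1}$.

Put $\nu=4q-N'$ and $c_i=2q-d'_i$. Then $0<\nu<q$, $c_i>0$ and $\sum c_i=2\nu$.
We look for an element of $R_{\nu-1}\otimes W$ whose image in
$R_{\nu-1}\otimes W/W_i$ is divisible by $x_i^{c_i}$ for each $i$. The four
numbers $b_i=(\nu-c_i)_+$ have sum at least $2\nu$, so the space of solutions has
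dimension at least
\[
\sum_{i\in V}\binom{b_i+1}2-\binom{\nu+1}2\ge\frac\nu2>0 .
\]
Since $d'_i>q$ for $i\in V$, and $2\kappa+2\lambda>2q$, every solution is killed
by $J_\phi$. Its degree is $N-2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $p$ be good. By Lemmas~\ref{two} and \ref{localnec}, \eqref{loc} holds for all
$q$. Suppose first that $p$ is odd and $q\nmid k$, and take
$|\kappa|,|\lambda|<q/2$.

Assume $\kappa>0$. The second inequality of \eqref{loc} gives
$\sigma(2\kappa+3\lambda)\ge0$; if $\lambda=0$ this is true anyway. It follows
that $\kappa+\lambda\ne0$, and then the first inequality gives
$\sigma(3\kappa+2\lambda)\ge0$. The number $3\kappa+2\lambda$ lies in
$(-q,5q/2)$, and $2\kappa+3\lambda$ differs from it by less than $q$. So both lie
in $[0,q]$, or both are at least $2q$. In the latter case
$\kappa,\lambda>q/3$. For $\kappa<0$ the same holds with all signs reversed.

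Lemma~\ref{sporadic} excludes the case $\kappa,\lambda<-q/3$. In the other cases
we apply Lemma~\ref{socle} as follows. The first three rows refer to the case
where $3\kappa+2\lambda$ and $2\kappa+3\lambda$ lie in $[-q,q]$.
\[
\begin{array}{llll}
\mbox{case}&\mathcal E&h&\mbox{conclusion}\\[2pt]
\kappa>0>\lambda&02,03&x_1^{q-2\kappa-\lambda}&\kappa+2\lambda\ge0\\
\kappa,\lambda<0&01,12,23,03&1&3\kappa+3\lambda\ge-q\\
\kappa<0<\lambda&12,13,23&x_0^{q-3\lambda}&3\kappa\ge-q\\
\kappa,\lambda>q/3&\emptyset&1&3\kappa+3\lambda\ge3q
\end{array}
\]
In the first three rows the hypotheses follow from $|3\lambda|\le q$, and from
the fact that $2\kappa+\lambda$ and $2\kappa+2\lambda$ have the sign of $\kappa$
and absolute value at most $q$. The last conclusion is absurd. The inequalities
of $(+)$ and $(-)$ not supplied by the table follow from those for
$3\kappa+2\lambda$ and $2\kappa+3\lambda$ and the signs of $\kappa,\lambda$.

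Now let $p=2$, and choose $q<\beta\le2q$. Then $k+l<q$, so \eqref{loc} gives
$3k+2l\le q$ or $3k+2l=2q$. In the first case $k,l<q/2$, and \eqref{loc} gives
$2k+3l\le q$, contrary to $q<\beta$. In the second case $l\le2q/5$. If also
$k<q/2$, then \eqref{loc} gives $2k+3l=2q$, so $5k=2q$, which is impossible. So
$q/2\le k<2q/3$ and $l\le q/4$. The third row of the table applies to
$(\kappa,\lambda)=(k-q,l)$, and gives the contradiction $3k\ge2q$. Hence $2$ is
never good.
\end{proof}

\section{The Blow-up and an Euler characteristic}
In this section and the next, we assume the conditions of Theorem~\ref{main}, and
fix $(\kappa,\lambda)$ for each $q\nmid k$. Either system implies
$|3\lambda|<q$. It also implies that $\kappa$, $2\kappa$, $3\kappa+2\lambda$ and
$2\kappa+3\lambda$ all lie in $[0,q]$, or all lie in $[-q,0]$. So \eqref{loc}
holds for every $q$. Put
\[
r_q=(3\kappa+3\lambda-q)_+,\quad s_q=(3\kappa-q)_+\quad\mbox{in case }(+),
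\qquad t_q=(\kappa+2\lambda)_+\quad\mbox{in case }(-).
\]
In all other cases, including $q\mid k$, these numbers are zero. Let
\[
X=\sum_q\left(2\binom{r_q}2+\binom{s_q}2+3\binom{t_q}2\right).
\]

Let $F_\pi$ be the module of local syzygies over $O[x]$ on a line $\pi$. By
Lemma~\ref{two} it is free on two generators, of degree $e_\pi=3k+2l$ or $2k+3l$.
We have a complex
\[
F:\quad0\longrightarrow\bigoplus_\pi F_\pi\longrightarrow
\bigoplus_S\langle x_S^{d_S}\rangle\longrightarrow O[x]\longrightarrow0,
\]
with $H_0(F)=A$. Let $F^\Gamma$ be the subcomplex of $F\otimes\Q$ in which all
polynomials that occur lie in $\Gamma$.

\begin{lemma}\label{exact}
The complex $F^\Gamma$ is exact in degree $N-2$. In degrees at most $N-2$, the
complex $F\otimes\Q$ has no homology other than $H_0$.
\end{lemma}
\begin{proof}
In degree $N-2$, Lemma~\ref{gamma} gives $H_0(F^\Gamma)=0$. For $H_1$, blow up
the seven points $1_S$ of $\mathbb{P}^2_{\F_p}$, as in \cite{s}. Let $E_S$ be the
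exceptional curves and $E_0$ the pullback of a line, and put
\[
D=(N-2)E_0-\sum_S(N-1-d_S)E_S .
\]
Define $D_\pi$ in the same way, using only the three points of $\pi$. Then
$H^1(D)$ is dual to the syzygies in $\Gamma\otimes\F_p$, and $H^1(D_\pi)$ is dual
to the local ones. The local ones lift to $\Gamma$, by Hermite interpolation on a
line. So it suffices to show that $H^1(D)\to\bigoplus H^1(D_\pi)$ is injective.

Any two of the six lines meet in one of the seven points, so their proper
transforms $C_\pi$ are disjoint. Let $Z=\sum(N-e_\pi)C_\pi$. Since
$\sum_\pi(N-e_\pi)=N$ and $\sum_{\pi\ni S}(N-e_\pi)=N-d_S$, we have
$D-Z=-2E_0+\sum E_S$. This divisor has no cohomology, so
$H^1(D)\to H^1(\mathcal O_Z(D))$ is injective. The map factors through
$\bigoplus H^1(D_\pi)$, because $D_\pi-D$ is effective and does not meet $C_\pi$.

By \eqref{hs}, the ranks of the homology of $F$ satisfy
$\operatorname{rank}H_1=\operatorname{rank}H_2$ in degrees below $N$. So $H_2$
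vanishes in degree $N-2$. Being a submodule of a free module, it vanishes in all
lower degrees too, and the second claim follows.
\end{proof}

\begin{lemma}\label{euler}
$\len H_1(F)_{N-2}-\len A_{N-2}=X$.
\end{lemma}
\begin{proof}
For a summand $U$ of $F$, let $\iota(U)$ be the length of $U^\Gamma/U$ in degree
$N-2$. By Lemma~\ref{exact}, the left side is $\iota(F_0)-\iota(F_1)+\iota(F_2)$.
Put $g(x)=\sum_{0\le i<x}v(i!)$ and $h(x)=\sum_{0\le i<x}g(i)$. Counting
monomials gives $\iota(F_0)=3h(N)$ and
\[
\iota\langle x_S^d\rangle=h(N)-h(d)-(N-d)g(d)+2h(N-d).
\]

Now fix $\pi$, write $e=e_\pi$, and let $d$ run through its three exponents. In
two variables and degree $\nu-1\ge e-1$, the three principal ideals span
everything, with ordinary and with divided powers. The corresponding length for
their syzygies is therefore $g(\nu)+\sum_d(g(\nu-d)-g(d))$. These syzygies have
rank $2(\nu-e)$, and are multiplied by the $(N-1-\nu)$th power of a third
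variable. Summing over $e\le\nu<N$, we get
\[
\iota(F_\pi)=h(N)-h(e)+2h(N-e)+\sum_d\big(h(N-d)-h(e-d)-(N-e)g(d)\big).
\]
The terms $g(d)$ cancel in the alternating sum, which becomes
\[
-\sum_{a,b=0}^3c_{ab}\,h(ak+bl),\qquad
(c_{ab})=\left(\begin{array}{rrrr}
1&-3&3&-1\\-3&6&-3&0\\3&-3&-3&3\\-1&0&3&-2\end{array}\right).
\]
The matrix is symmetric, and each row kills affine functions of $b$. So it kills
all polynomials of degree at most three in $a,b$. The row $a=0$ kills quadratic
functions of $b$.

By Legendre's formula $h=\sum_qh_q$, where
$h_q(x)=\sum_{m\ge1}\binom{(x-mq)_+}2$. Fix $q$; if $q\mid k$, take $\kappa=0$ and
$\lambda=\bar l$. Write $x=ak+bl=x'+qx''$ with $x'=a\kappa+b\lambda$. Then
\[
h_q(x)=\sum_{m=1}^{x''}\binom{x-mq}2+\eta(x'),
\]
where $\eta(x')=h_q(x')$ for $x'\ge0$, and $\eta(x')=-\binom{x'}2$ for
$-q\le x'\le0$. The sum is a cubic polynomial in $a,b$, so only $\eta$
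contributes. If $q\mid k$, then $\eta$ depends only on $b$, and contributes zero.
In the other cases we consider the entries with $c_{ab}\ne0$.

In case $(+)$ we have $0\le x'\le q$, so $\eta=0$, with two exceptions. First,
$3\kappa+3\lambda$ and $3\kappa$ may lie in $(q,2q)$. They contribute
$2\binom{r_q}2+\binom{s_q}2$. Second, if $\lambda<0$ then the row $a=0$ lies in
$[-q,0]$. It contributes zero.

In case $(-)$ we have $|x'|\le q$. Adding the polynomial $\binom{x'}2$ replaces
$\eta$ by $\binom{(x')_+}2$. Only $\kappa+2\lambda$ and the row $a=0$ can be
positive. They contribute $3\binom{t_q}2$ and zero.
\end{proof}

\section{Restriction to a line and sufficiency}
Let $B=O[x]/\langle x_0\rangle$, $\overline F=F\otimes B$ and $\T=\Q/O$. Choose
vectors $u_1,u_2,u_3\in O^2$ with sum zero, any two of which form a basis; the
indices are read modulo three. Consider the sum maps
\begin{align}
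\bigoplus_{i=1}^3x_i^{2k}B&\longrightarrow B&&\mbox{in degree }3k-1-j,\label{mapa}\\
\bigoplus_{i=1}^3\big(x_i^{2k+l}Bu_i\oplus x_i^{2k+3l}Bu_{i-1}\big)
&\longrightarrow B^2&&\mbox{in degree }N-1-j.\label{mapg}
\end{align}
Let $\alpha(j)$ and $\gamma(j)$ be the lengths of their kernels after tensoring
with $\T$.

\begin{lemma}\label{restrict}
$\len H_2(\overline F\otimes\T)_{N-1-j}\le\alpha(j)+\gamma(j)$.
\end{lemma}
\begin{proof}
Let $\{i,i',i''\}=\{1,2,3\}$. On the line of $x_0,x_i,x_{i'}+x_{i''}$, divide the
first component of a syzygy by $x_0^{3l}$. The two generators then reduce to
vectors $(cx_i^{2k},c'x_i^{2k+3l},-c'x_i^{2k+3l})$. The two pairs $(c,c')$ form a
basis of $O^2$. Otherwise a syzygy of least degree over $\F_p$ would be $x_0$
times another syzygy. So this summand of $\overline F_2$ consists of all
$(a_i,b_i,-b_i)$ with $a_i\in x_i^{2k}B$ and $b_i\in x_i^{2k+3l}B$.

On the line of $x_i,x_{i'},x_i+x_{i'}$, the summand consists of the syzygies in
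$B$. Call their first two components $f_{ii'}\in x_i^{2k+l}B$ and
$f_{i'i}\in x_{i'}^{2k+l}B$. Each of the six summands is saturated in
$\overline F_1$, so the components still determine an element after tensoring
with $\T$. A cycle satisfies
\[
a_1+a_2+a_3=0,\qquad f_{ii'}+f_{ii''}+b_i=0,\qquad f_{ii'}+f_{i'i}+b_{i''}=0.
\]
It is thus determined by the $a_i$, the $b_i$ and the $f_i=f_{i,i+1}$, and these
satisfy $f_i-f_{i+1}-b_{i+1}+b_{i+2}=0$ for all $i$. The last three equations are
equivalent to $\sum(f_iu_i-b_iu_{i-1})=0$.
\end{proof}

We bound $\alpha$ and $\gamma$ using three remarks. First, if we add columns to
\eqref{mapa} or \eqref{mapg} until it is square, then the length of the kernel is
at most $v(\det)$.

Second, $\alpha$ and $\gamma$ are nonincreasing, and convex where they are
finite. Indeed, if $K$ is either graded kernel, then $x_1$ is injective on $K$,
and the Koszul sequence $0\to K_{i-1}\to K_i^2\to K_{i+1}$ is exact. So the
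piecewise linear bounds below need only be checked at $j=0$ and at their corners.

Third, say that $x^*$ is {\em $q$-close} to $x$ if
$q\lfloor x/q\rfloor\le x^*\le q\lceil x/q\rceil$. Then every weak inequality
between $x$ and a multiple of $q$ also holds for $x^*$. In particular this
applies to the inequalities that come from $(+)$ or $(-)$ at a power $Q>q$.

Let $q_0\ge1$ be the largest power of $p$ dividing $k$.

\begin{lemma}\label{alpha}
For $j\ge0$, $\alpha(j)\le\sum_Q(s_Q-j)_+$.
\end{lemma}
\begin{proof}
Either $j=0$, and we put $q=q_0$, or $j=s_q>0$. In the second case
$j=3\kappa-q\le\kappa$. In both cases $q$ divides $3k-j$, and the numbers $k-j$
and $3k-j$ are $q$-close to $k$ and $3k$. Complete \eqref{mapa} to the matrix of
Lemma~\ref{two} with weights $(k-j,k,k)$. For $Q\le q$ we have $M_Q=0$. For
$Q>q$, \eqref{small} applied to the residues gives $M_Q\le(s_Q-j)_+$ in case
$(+)$, and $M_Q=0$ in case $(-)$.
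\end{proof}

\begin{lemma}\label{gam}
For $j\ge0$, $\gamma(j)\le\sum_Q\big(2(r_Q-j)_++3(t_Q-j)_+\big)$.
\end{lemma}
\begin{proof}
Either $j=0$, and we put $q=q_0$, or $j=t_q>0$, or $j=r_q>0$. In all cases
$j\le k$. Put $\nu=N-j$ and $y=k+2l-j$. The matrix \eqref{mapg} has $2\nu$ rows.
For each $i$ it has a first family of columns $x_i^{\nu-1-s}x_{i+1}^su_i$, with
$0\le s<y$. It also has a second family $x_i^{\nu-1-s}x_{i+1}^su_{i-1}$, with
$0\le s<k-j$. We will add the missing $4j$ columns to the second families, so that
\begin{enumerate}
\item[(a)] $\nu$ and $y$ are $q$-close to $N$ and $k+2l$;
\item[(b)] each second family contains all indices below $q\lfloor k/q\rfloor$,
and only indices below $q\lceil k/q\rceil$;
\item[(c)] $v(\det^\Gamma)+\sum_{Q\le q}\epsilon_Q=0$.
\end{enumerate}

We first show that this suffices. Let $Q>q$, and take all residues with respect
to $Q$. Put $\nu'=3\kappa+3\lambda-j$ and $y'=\kappa+2\lambda-j$. Every block of
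$Q$ consecutive indices contains $\bar\nu$ high ones.

In case $(+)$, (a) gives $0\le y'\le Q$ and $0\le\nu'<2Q$. Discard $k''+2l''$
blocks from each first family, $k''$ from each second family, and $3k''+3l''$
from each of the two families of rows. This does not change $\epsilon_Q$, and
each family of columns now lies in one block. If $\nu'<Q$, all remaining rows are
high, so $\epsilon_Q\le0$. Otherwise
$\epsilon_Q\le6\bar\nu-4\bar\nu=2(r_Q-j)$.

In case $(-)$, (a) gives $-Q\le\nu'<0$, so there are $6(k''+l'')\bar\nu$ high
rows. A second family has at most $k''\bar\nu$ high columns, and a first family
has at most $(k''+2l'')\bar\nu+(y')_+$. So $\epsilon_Q\le3(t_Q-j)_+$. With (c) and
\eqref{det}, these bounds prove the lemma.

To choose the columns we need to understand the matrix with divided powers.
Suppose that the second families have the indices $0\le s<y_i$, where $y_i\le y$.
Let $\ell_i$ be a primitive linear form in the dual variables that vanishes at
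$x_i$. The transposed matrix acts on triples $(P_1,P_2,P_3)$ of binary forms of
degree $\nu-1$ with sum zero. For each $i$, it reduces the whole triple modulo
$\ell_i^{y_i}$, and $P_i$ modulo $\ell_i^y$. The first set of conditions cuts out
the multiples of $\prod\ell_i^{y_i}$. So the kernel is the space of syzygies of
\begin{equation}\label{dual}
\langle\ell_1^{y-y_1},\ell_2^{y-y_2},\ell_3^{y-y_3}\rangle
\quad\mbox{in degree }\nu-1-y_1-y_2-y_3 .
\end{equation}
If $\sum y_i\le\nu$, Hermite interpolation shows that the cokernel is the
quotient by this ideal in this degree. From here on, $\kappa$ and $\lambda$ are
the residues at $q$.

{\em The cases $j=0$ and $j=t_q$.} Take $(y_1,y_2,y_3)=(k+j,k,k)$. If
$j=\kappa+2\lambda>0$, then $\kappa+\lambda<0$, so $j<\lambda$. The numbers
$\kappa+j$, $3\kappa+3\lambda$ and $3\kappa+3\lambda-j$ all lie in $(-q,0)$. This
gives (a) and (b). Also, $l-j$ and $3l-2j$ are $q$-close to $l$ and $3l$. For
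$j=0$ all these closeness statements are trivial.

The ideal \eqref{dual} has weights $(l,l-j,l-j)$, so
$v(\det^\Gamma)=\sum_QM_Q(l,l-j,l-j)$. The terms with $Q>q$ vanish by
\eqref{small}. Let $Q\le q$. If $j=0$, then $Q$ divides $k$, and
\[
\epsilon_Q=3H(2l)-2H(3l)=H(3l)-3H(l)=-M_Q(l,l,l).
\]
If $j=t_q$, then $Q$ divides $y$, and
\[
\epsilon_Q=H(\nu+3y)-\sum_iH(\nu-y_i)=-M_Q(2y-l,\,2y-l+j,\,2y-l+j).
\]
This equals $-M_Q(l,l-j,l-j)$, so (c) holds in both cases.

{\em The case $j=r_q$.} Here $0<j\le\min\{\kappa,\lambda\}$ and $q$ divides $\nu$.
So (a) holds, $k-j\ge q\lfloor k/q\rfloor$, and $\epsilon_Q=0$ for $Q\le q$, since
no index is high. We must choose the new columns, with indices below
$q\lceil k/q\rceil$, so that $\det^\Gamma$ is a unit. This is possible if, with
divided powers over $\F_p$, the old columns are independent and the permitted
columns span.

For independence, take $y_i=k-j$ in \eqref{dual}. We need the ideal
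$\langle\ell_1^{2l},\ell_2^{2l},\ell_3^{2l}\rangle$ to contain all forms of degree
$3l+2j-1$. Let $j_0$ be the residue of $3l$ in $[0,q_0)$. Since
$j\equiv3l\pmod{q_0}$, we have $j_0\le j$. Choose three weights at most $l$ and
$q_0$-close to $l$, with sum $3l-j_0$. All their $M_Q$ vanish: for $Q\le q_0$ the
sum is divisible by $Q$, and for $Q>q_0$ we use \eqref{small}. So their ideal has
no syzygy of degree below $3l-j_0$. Neither has ours, since its exponents are at
least as large. Both of its syzygy degrees are therefore at most $3l+j_0$, which
is enough.

For spanning, take $y_i=\min\{y,q\lceil k/q\rceil\}$. We need \eqref{dual} to have
no nonzero syzygy. If $y_i=y$, the degree is $2j-3l-1<0$. Otherwise the exponents
are $2(l-\lambda)-(2\kappa+\lambda)$, and the degree is $3(l-\lambda)-2q-1$.
Multiply a syzygy by $(\ell_1\ell_2\ell_3)^{2\kappa+\lambda}$. Since
$3(2\kappa+\lambda)\le2q$, we get a syzygy of degree less than $3(l-\lambda)$ for
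the weights $(l-\lambda,l-\lambda,l-\lambda)$. These weights are divisible by $q$,
and $l-\lambda$ and $3(l-\lambda)$ are $q$-close to $l$ and $3l$. So all their
$M_Q$ vanish, and the syzygy is zero by Lemma~\ref{two}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Let $T$ be the torsion submodule of $A$. By Lemma~\ref{exact}, in degrees at most
$N-2$ we have $H_2(F\otimes\T)=H_1(F)$ and $H_1(F\otimes\T)=T$. So for $i\le N-2$,
multiplication by $x_0$ gives exact sequences
\[
0\to H_1(F)_{i-1}\to H_1(F)_i\to H_2(\overline F\otimes\T)_i\to
T_{i-1}\stackrel{x_0}{\longrightarrow}T_i .
\]
Add the lengths over all $i\le N-2$. Lemmas~\ref{restrict}, \ref{alpha} and
\ref{gam} yield
\[
\len H_1(F)_{N-2}+\sum_{i\le N-2}\len\ker(T_{i-1}\to T_i)
\le\sum_{j\ge1}(\alpha(j)+\gamma(j))\le X .
\]
By Lemma~\ref{euler}, the first term is $X+\len A_{N-2}$. Hence $A_{N-2}=0$, and
$x_0$ is injective on $T$ in all lower degrees. It follows that $T=0$.
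\end{proof}

\section{Examples, a counterexample and a question}
\begin{example}
Let $k=2$ and $l=4$, so that $\beta=16$ and
\[
J_\phi=\langle x^8,y^8,z^8,(x+y)^{12},(x+z)^{12},(y+z)^{12},(x+y+z)^{12}\rangle .
\]
For $q=5$, the residues $(2,-1)$ satisfy $(+)$. For $q=3,7,11,13$ neither system
has a solution. So the good primes are $5$ and those above $16$.
\end{example}

\begin{example}
Let $k=6$ and $l=1$, so $\phi=(13,7,1)$ and $\beta=20$. Here $3$ divides $k$, and
for $q=9$ the residues $(-3,1)$ satisfy $(-)$. So $3$ is good. Every $p\ge5$ is
good for $k=l=1$, and thus $2$ is the only prime that is good for no linear
degree function in three variables.
\end{example}

Conjecture 6.3 of \cite{s} describes the minimal free resolution of $J_\phi$ for
$n=3$ and $\phi$ linear, in characteristic zero or greater than $N-2$. Shan
\cite{shan} proved it in characteristic zero. It is false in the stated range.

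\begin{example}
Let $k=l=2$ and $p=11$, so $N=12$. The conjecture predicts twelve generating
syzygies of degree $10$, with no relations below degree $12$. In degree $10$
ordinary and divided powers agree up to units. So by Lemma~\ref{exact} the twelve
local syzygies form a basis there. In degree $11$, each of the six lines carries
the syzygy $x_S^{11}+x_T^{11}-x_{S\cup T}^{11}=0$. These six syzygies lie in the
four dimensional space of linear relations among the seven forms $x_S^{11}$.
Hence there are relations of degree $11$. The Hilbert series is as predicted, but
the graded Betti numbers are not.
\end{example}

\begin{question}
Is there a description of all good primes like that of Theorem~\ref{main} for
linear $\phi$ with $n\ge4$, or for almost linear $\phi$ with $n=3$?
\end{question}

\end{document}
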